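# Lifetime of the resonance photon yield from solid Xe below the n=1 excitonic band: sharp bounds and solution for a layer

Claude

*Autonomous unpublished manuscript*

Light that enters a rare gas solid just below the lowest Γ(3/2) n=1 excitonic band travels as a lower-branch polariton. The time it takes to come out reflects the competition of scattering, internal reflection and absorption. In solid Xe, Ogurtsov et al. [1] found that this resonance yield acquires a slow component as the photon energy approaches the threshold of molecular absorption, 8.18 eV. They gave no law for its lifetime and could not separate it from the free-exciton line. Delays in semiconductors have since been explained by ballistic and diffusive models [2], and the transport description of polaritons is long established [3]. For a sample with unknown disorder, the general results are the invariance of the mean dwell time [4], the absorption limits related to it [5] and, for scalar rays, the fact that the slowest decay rate does not exceed the Eyring rate [6]. Even for a uniform refracting layer, the lifetime is taken from simulations or from a diffusion formula, which can be wrong by more than 20% at optical thickness ten [7]. The analytic solutions known to me treat non-reflecting faces, the steady state or the thick limit [8].

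In the present study the lifetime is derived from the transport equation for polarized polaritons, without the diffusion approximation. For any convex shape and any elastic disorder, I obtain the best possible upper bound on the lifetime in terms of the time-integrated yield. I also obtain a lower bound, which grows along the polariton branch when absorption is weak. For a layer with short-range disorder the lifetime itself is found, with an error bound independent of thickness and scattering rate. The work is theoretical. It neglects interference and takes the absorption rate to be uniform.

*Model.* Let $E_T<E_L$ be the transverse and longitudinal exciton energies. At $E<E_T$ the refractive index and the group velocity are given by

$$n^2=n_b^2\,\frac{E_L^2-E^2}{E_T^2-E^2},\qquad v=\frac{c}{n_g},\qquad n_g=\frac{d(nE)}{dE}.\tag{1}$$

Polaritons of energy $E$ are described by a non-negative $2\times2$ polarization matrix $f(\mathbf r,\boldsymbol\Omega,t)$ obeying

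$$\partial_tf+v\,\boldsymbol\Omega\cdot\nabla f=\mathcal Cf-\gamma f .\tag{2}$$

The rate $\gamma(E)$ includes all processes that remove a polariton from the resonance channel.

Call a linear map *lossless* if it preserves positivity, the number of polaritons and the state $f=1$. The elastic collision operator $\mathcal C$ is local and bounded, and $e^{t\mathcal C}$ is lossless. Otherwise its dependence on position, direction and polarization is arbitrary. The sample may also contain finitely many smooth interfaces, such as cracks or grain boundaries, each acting on the flux by a lossless map. As in [4], I assume that no light is trapped forever when $\gamma=0$.

The sample is convex, with volume $V$ and area $S$, or is an infinite layer counted per unit area. Under uniform, isotropic, unpolarized illumination $J(t)$, the surface converts arriving light $f_a$ into light $f_b$ sent back inside:

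$$f_b=rf_ar^\dagger+J\,(1-rr^\dagger),\qquad r=\mathrm{diag}(r_s,r_p).\tag{3}$$

A surface channel $\xi$ consists of a point, a direction with normal cosine $\mu$, and a polarization $s$ or $p$. Put $R=|r_\xi|^2$, $T=1-R$ and $\beta=T/(2-T)$. Let $dm=v\mu\,dS\,d\Omega/(8\pi V)$, summed over polarizations. The surface defines three rates that do not depend on the disorder:

$$\Gamma_0=\int T\,dm>0,\qquad \Gamma_1=\int2\beta\,dm,\qquad \Gamma_2=\int\ln\frac1R\,dm .$$

The decay curve $I(t)=e^{-\gamma t}I_0(t)$ is the total outgoing flux after a short pulse $J$, per photon that has entered. The yield is $Y=\int I\,dt$. The lifetime $\tau$ is defined by $1/\tau=\sup\{a:\int e^{at}I\,dt<\infty\}$.

**(A) The yield limits the lifetime.** For $0<\lambda\le1$ put

$$F_\lambda=\frac{2\lambda}{T+\sqrt{T^2+4R\lambda}},\qquad Y_\lambda=\frac1{\Gamma_0}\int TF_\lambda\,dm,\qquad g_\lambda=\int\ln\frac{\lambda}{F_\lambda^2}\,dm .$$

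The function $Y_\lambda$ increases from 0 to 1, so the condition $Y_\lambda=Y$ fixes $\lambda$. Then every sample satisfies

$$\tau\le\frac1\gamma\le\frac1{g_\lambda}\le\frac1{\Gamma_0(1-Y)}-\frac1{\Gamma_1}.\tag{4}$$

The bound $1/g_\lambda$ is optimal. For any reflectance of the front face and any $\lambda<1$, there are layers on a mirror whose $(Y,\tau)$ is arbitrarily close to $(Y_\lambda,1/g_\lambda)$.

The known limit [4,5] is $\gamma\ge\Gamma_0\ln(1/Y)$. For partially reflecting faces (4) is strictly stronger, since $\ln(R+T/F)>T\ln(1/F)$ when $T$ and $F$ lie in $(0,1)$.

**(B) A slow component is unavoidable.** For every sample and all $t\ge0$,

$$\int_t^\infty(t'-t)\,I_0(t')\,dt'\ge\frac{e^{-\Gamma_2t}}{\Gamma_0},\qquad\text{and hence}\qquad \tau\ge\frac1{\gamma+\Gamma_2}.\tag{5}$$

The first inequality fails for some samples if $\Gamma_2$ is lowered, whatever fixed positive prefactor is used. For Fresnel faces in vacuum,

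$$\frac1{\Gamma_2}=\frac{4V}{cS}\,\frac{n^2n_g}{\Lambda(n)},\qquad \Lambda(n)=\left(\frac{n^2+1}2+\frac{2n^2}{n^2+1}\right)\ln\frac{n+1}{n-1}-n ,\tag{6}$$

and this time increases strictly with $E$.

At $t=0$ the first inequality in (5) is an equality, which is the invariance property [4]. The second extends the ordering of rates in [6] to arbitrary polarizing disorder.

**(C) The lifetime of a layer.** Consider a layer $0<z<d$ with scattering rate $\nu>0$. Here $\xi=(\mu,s\text{ or }p)$ with $0<\mu<1$, and $d\xi=\frac12d\mu$ is summed over polarizations. After integration over the plane and the azimuth, the intensities moving in the two senses obey

$$\partial_tf_\pm\pm v\mu\,\partial_zf_\pm=-(\nu+\gamma)f_\pm+\nu\,h(\xi)\cdot\!\int h(\xi')\,\frac{f_++f_-}2\,d\xi',\tag{7}$$

$$h=(1,\sqrt w\,q)^{\mathsf T},\qquad q_s=-1/\sqrt2,\qquad q_p=(2-3\mu^2)/\sqrt2 .$$

The value $w=1$ gives polarized Rayleigh scattering, which describes a short-range potential acting on the exciton [3]. Values $0\le w<1$ admix depolarizing isotropic scattering.

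The two faces, labelled 0 and 1, may differ. Their reflectances are arbitrary inside a cone $\mu>\mu_c=\cos\theta_c$ with $\theta_c\le45^\circ$, and equal 1 outside it. This covers vacuum and any transparent window with relative index at least $\sqrt2$.

Then $1/\tau=\gamma+\alpha$ for every illumination, and

$$0<\alpha\le\Gamma_0/\mu_c .\tag{8}$$

To find $\alpha$, choose an order $j\ge1$. Let $X(\xi)$ be the column of the $2j$ functions $\mu^{2i}$ and $q\mu^{2i}$, $0\le i<j$. For $x>0$ define

$$D=\begin{pmatrix}\coth\frac x\mu&1/\sinh\frac x\mu\\[2pt] 1/\sinh\frac x\mu&\coth\frac x\mu\end{pmatrix},\quad \hat\beta=\mathrm{diag}(\beta_0,\beta_1),\quad b=\mu\hat\beta(1+D\hat\beta)^{-1},\quad e_k=\binom1{\cos kx},$$

$$A(k)=1-\int\frac{hh^{\mathsf T}\,d\xi}{1+k^2\mu^2},\qquad B=\int b\otimes XX^{\mathsf T}d\xi,\qquad U(k)=\int\frac{(be_k)\otimes Xh^{\mathsf T}}{1+k^2\mu^2}\,d\xi .$$

With $B^+$ the pseudo-inverse of $B$, let $\varepsilon_j(x)$ be the least positive root of the $4j\times4j$ equation

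$$\det\Big[1+\frac{B^+}{x}\sum_{k\in\pi\mathbb Z/x}U(k)\,\big(A(k)-\varepsilon\big)^{-1}U(k)^{\mathsf T}\Big]=0 .\tag{9}$$

Let $\alpha_j$ solve $\alpha_j=\nu\,\varepsilon_j\big((\nu-\alpha_j)d/v\big)$. Then, for all $d$, $\nu$ and $w$,

$$\alpha_j\le\alpha\le(1+\eta_j)^\kappa\,\alpha_j,\qquad \eta_j=6\tan^2\theta_c\,\tan^{4j}\frac{\theta_c}2,\qquad \kappa=\frac{\mu_c}{3\mu_c-2}.\tag{10}$$

For relative index 2 or more, the error is below 1.5% at $j=1$ and below 0.008% at $j=2$. These bounds hold all the way from the ballistic to the diffusive regime.

*Proof of (A) and (B).* Both follow from one inequality for

$$H=\frac1{8\pi V}\int\ln\det f\;d\mathbf r\,d\Omega .$$

Let $0\le J\le1$ and $0\le f\le1$. To keep $H$ finite, replace $f$ by $\delta+(1-\delta)f$, do the same for $J$, and let $\delta\to0$ at the end. This preserves (3) and only adds a non-negative source to (2). Solutions have bounded derivatives along rays, so the chain rule and Green's formula apply.

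A positive map $\Phi$ with $\Phi(1)=1$ satisfies the operator Jensen inequality $\ln\Phi(f)\ge\Phi(\ln f)$ [9]. Taking the trace and integrating shows that a lossless map cannot decrease $\int\ln\det f$. Collisions and internal interfaces therefore contribute non-negatively to $dH/dt$. Absorption contributes $-\gamma$, and the surface contributes the flux of $\ln\det f_b-\ln\det f_a$.

Let $f_\xi$, $\xi=s,p$, be the diagonal elements of $f_a$. Equation (3) multiplies them by $R+JT/f_\xi\ge R$. It multiplies the squared modulus of the off-diagonal element by $R_sR_p$. So the ratio of the determinant to the product of the diagonal elements does not decrease, and

$$\frac{dH}{dt}\ge-\gamma+\int\ln\Big(R+\frac{JT}{f_\xi}\Big)\,dm .\tag{11}$$

For (A), take the steady state with $J=1$, in which $\int Tf_\xi\,dm=\Gamma_0Y$. The function $\ln(R+T/f_\xi)$ is convex in $f_\xi$. Since $F_\lambda(RF_\lambda+T)=\lambda$, its tangent at $F_\lambda$ gives

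$$\ln\Big(R+\frac T{f_\xi}\Big)\ge\ln\frac\lambda{F_\lambda^2}-\frac T\lambda\,(f_\xi-F_\lambda).$$

The last term integrates to zero when $Y_\lambda=Y$, so (11) gives $\gamma\ge g_\lambda$. Also $\tau\le1/\gamma$, because $I_0$ is integrable.

Next, $\ln a\ge2(a-1)/(a+1)$ for $a\ge1$. With $\sigma=(1-T/2)(1-F_\lambda)$ this gives $\ln(R+T/F_\lambda)\ge2\beta\sigma/(1-\sigma)$. The mean of $\sigma$ with weight $2\beta\,dm/\Gamma_1$ is $\Gamma_0(1-Y)/\Gamma_1$. Jensen's inequality for $\sigma/(1-\sigma)$ now gives the last member of (4).

For (B), take $\gamma=J=0$ and $f=1$ at $t=0$. Let $N(t)=(8\pi V)^{-1}\int\mathrm{tr}f\,d\mathbf r\,d\Omega$ be the population. By Jensen's inequality and (11),

$$N(t)\ge e^{H(t)}\ge e^{-\Gamma_2t}.$$

The function $1-f$ describes an empty sample illuminated with $J=1$ from $t=0$ onwards. Hence $1-N(t)=\Gamma_0\int_0^tP\,dt'$, where $P(t)=\int_t^\infty I_0\,dt'$. Since $N(\infty)=0$, we get $N(t)=\Gamma_0\int_t^\infty P\,dt'$. This proves (5).

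To obtain (6), use the external cosine $\mu_e$, for which $n^2\mu^2=\mu_e^2+n^2-1$. Then $\Gamma_2=vS\Lambda/(4Vn^2)$ with

$$\Lambda=\int_0^12\mu_e\left[\ln\frac{n\mu+\mu_e}{n\mu-\mu_e}+\ln\left|\frac{n\mu_e+\mu}{n\mu_e-\mu}\right|\right]d\mu_e .$$

The two logarithms have derivatives $2/(n\mu)$ and $2n/[\mu(1-(n^2+1)\mu_e^2)]$. Integrate by parts, taking $\mu_e^2$ and $\mu_e^2-1/(n^2+1)$, respectively, as primitives of $2\mu_e$. The two terms become

$$\Lambda_s=\frac{n^2+1}2\ln\frac{n+1}{n-1}-n,\qquad \Lambda_p=\frac{2n^2}{n^2+1}\ln\frac{n+1}{n-1}.$$

The integrand of $\Lambda_s$ decreases with $n$, and so does $\Lambda_p/n^2$. Thus $n^2/\Lambda$ increases with $n$. By (1), the expansion of $\ln n$ in $E^2$ has positive coefficients, so $n$ and $n_g$ increase with $E$. Hence $1/\Gamma_2$ increases with $E$.

*Optimality.* Take a layer of thickness $d$ on a mirror. Prescribe bounded times $t_\xi\ge0$ for the front channels, with $\int t_\xi\,dm=1$. I construct samples in which, in the limit, light sent inwards in channel $\xi$ returns to that channel after the time $t_\xi$.

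Divide the front channels into $M$ cells of equal measure $v/(4dM)$. Choose them so that $T$ and $t_\xi\approx t_i$ are nearly constant on all but a small fraction of the cells. Cut the layer into $L$ equal sublayers by interfaces, the first of them immediately behind the face. In each sublayer divide the azimuths into $M$ equal sectors. An interface that spreads the flux from each cell or sector uniformly over another one, in a one-to-one way, is lossless.

A sector of a sublayer, crossed down and up, forms a loop with mean duration $4d/(vL)$. Give cell $i$ a chain of $L_i\approx t_ivL/(4d)$ loops. The normalization of $t_\xi$ allows $\sum L_i=ML$. Chain $i$ first takes the top $\min(L_i,L)$ loops of sector $i$. The remaining loops are spliced into the chains with $L_i>L$, which meet every interface.

Crossing times are independent, so the return time tends to $t_i$ as $L\to\infty$ by the law of large numbers. Then let $M\to\infty$. To exclude trapped light, add isotropic bulk scattering with a rate that tends to zero. The decay rate of $I_0$ does not exceed this rate, because grazing rays give the crossing times a power-law tail. Hence $\tau\to1/\gamma$.

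For (A), choose $\gamma=g_\lambda$ and $t_\xi=g_\lambda^{-1}\ln(\lambda/F_\lambda^2)$. In the transmitting channels the steady state obeys $f_\xi=e^{-\gamma t_\xi}(Rf_\xi+T)$. So $f_\xi=F_\lambda$ and $Y\to Y_\lambda$.

For (B), choose $t_\xi=\Gamma^{-1}\min(\ln R^{-1},a)$ with $\Gamma=\int\min(\ln R^{-1},a)\,dm$. A photon that entered through $\xi$ survives with probability $R^{\lfloor t/t_\xi\rfloor}\le e^{a-\Gamma t}$, and the mean dwell time is still $1/\Gamma_0$. The left side of (5) equals $1/\Gamma_0-\int_0^tP\,dt'$, so its limit is at most $e^{a-\Gamma t}/\Gamma$. Finally, $\Gamma\to\Gamma_2$ as $a\to\infty$. ∎

*Proof of (C).* Seek a mode proportional to $e^{-(\gamma+\alpha)t}$, as Lehner and Wing did for non-reflecting faces [8]. Put

$$y=\frac{(\nu-\alpha)z}v,\quad x=\frac{(\nu-\alpha)d}v,\quad \varepsilon=\frac\alpha\nu,\quad u=\frac{f_++f_-}2,\quad \varphi=\int hu\,d\xi .$$

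Equation (7) becomes

$$u-\mu^2u''=\frac{h\cdot\varphi}{1-\varepsilon},\qquad \mu u'(0)=\beta_0u(0),\qquad -\mu u'(x)=\beta_1u(x).$$

Let $G_\xi$ be the Green operator of this problem. Then

$$K\varphi=(1-\varepsilon)\varphi,\qquad K=\int hh^{\mathsf T}G_\xi\,d\xi .$$

The kernel of $G_\xi$ is a sum over free paths with reflections. A path of length $l$ in $y$ contributes $e^{-l/\mu}/(2\mu)$ times the product of its reflectances. Thus $K$ is symmetric and compact, with only logarithmic singularities.

Since $h(\xi)\cdot h(\xi')\ge0$, all vectors $h$ lie in one quadrant. In suitable axes, therefore, all entries of the kernel of $K$ are bounded below by a positive constant. By the Perron–Jentzsch theorem, the largest eigenvalue $1-\varepsilon(x)$ has a positive eigenfunction. The kernel bounds then place $h\cdot\varphi$ between two positive constants.

The trial function $\varphi=(1,0)$ gives $x\varepsilon(x)\le\int d\xi\int(1-G_\xi1)\,dy$. The inner integral vanishes outside the cone and is at most $x$ inside it. It also equals the flux leaking from a unit source. That flux is at most $\mu(T_0+T_1)/2$, because $f_\pm\le1$ for this source. Therefore

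$$\varepsilon(x)\le1-\mu_c,\qquad x\,\varepsilon(x)\le\Gamma_0d/v .\tag{12}$$

The leakage makes $\varepsilon(x)>0$. By continuity, the equation $\alpha=\nu\varepsilon\big((\nu-\alpha)d/v\big)$ has a solution. For it, (12) gives $\alpha\mu_c\le\alpha(1-\varepsilon)\le\Gamma_0$, which is (8).

This $\alpha$ governs every decay. Set $\gamma=0$, and let $\psi$ be the mode with its directions reversed. It solves the adjoint problem, so $\int\psi f\propto e^{-\alpha t}$. Since $\psi$ is bounded, $N(t)\ge\mathrm{const}\cdot e^{-\alpha t}$.

For the converse, let $\Pi(t)$ be the product of the reflectances met in a free flight of duration $t$ from a given point and direction. Integration along that ray gives $\psi\ge\mathrm{const}\int_0^{1/\nu}\Pi\,dt$. The probability of staying inside for a time $1/\nu$ is at most

$$\Pi(1/\nu)+\nu\int_0^{1/\nu}\Pi\,dt\le2\nu\int_0^{1/\nu}\Pi\,dt .$$

Hence $N(t+1/\nu)\le\mathrm{const}\int\psi f(t)\propto e^{-\alpha t}$. This proves $1/\tau=\gamma+\alpha$.

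For (10) I use the Weinstein–Aronszajn method of intermediate problems [10]. The new step is an error estimate uniform in $x$. Let $G^0_\xi$ be the Green operator for perfectly reflecting faces. Its kernel at the two faces is $D/\mu$, and $G_\xi$ is a perturbation of it of rank at most two. The resolvent formula gives

$$1-K=A+W,\qquad \langle\varphi,W\varphi\rangle=\int Z^{\mathsf T}bZ\,d\xi,\qquad Z=\sum_{k\ge0}c_ke_k\,\frac{h\cdot\varphi_k}{1+k^2\mu^2}.$$

Here $\varphi=\sum_{k\ge0}c_k\varphi_k\cos ky$, with $k\in\pi\mathbb Z/x$, $c_0^2=1/x$ and $c_k^2=2/x$ otherwise. The operator $A$ multiplies $\varphi_k$ by $A(k)$, and $Z$ is the pair of face values of $G_\xi^0\,h\cdot\varphi$. The matrix $b$ vanishes outside the cone and satisfies $0\le b\le\mu$.

Define $W_j$ by replacing $Z$ with its orthogonal projection, in the weight $b$, onto pairs of functions from the span of $X$. The Gram matrix of this basis is $B$, so the left side of (9) is $\det[1+W_j(A-\varepsilon)^{-1}]$. Off the spectrum of $A$, its zeros are the eigenvalues of $A+W_j$.

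The lowest eigenvalue of $A+W_j$ does lie off that spectrum. Indeed, $A(0)=\mathrm{diag}(0,1-7w/10)$, and $A(k)$ increases with $k$. On the null vector of $A$ the forms $W_j$ and $W$ agree and are positive, so this eigenvalue is positive. It is at most $\varepsilon(x)$, which is below $3/10$ by (12). Also, $\varepsilon(x)$ is strictly below the lowest eigenvalue of $A(\pi/x)$. To see this, use a trial function proportional to $\sin(\pi y/x)$, on which $G_\xi$ strictly exceeds the Dirichlet Green operator. So the lowest eigenvalue of $A+W_j$ is $\varepsilon_j(x)$, and $\alpha_j$ exists by continuity.

Two estimates control $W-W_j$. The first follows from $(1+k^2\mu^2)^{-1}\le1-k^2\mu^2/(1+k^2)$ and $A(0)\ge0$:

$$A(k)\ge\frac{k^2}{1+k^2}\begin{pmatrix}1/3&-\sqrt{2w}/15\\-\sqrt{2w}/15&1-59w/105\end{pmatrix}\ge\frac{k^2}{4(1+k^2)}.\tag{13}$$

For the second, let $\mathcal T_j$ be the Chebyshev polynomial and put

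$$\zeta(a)=\frac{1+\mu_c^2-2a}{1-\mu_c^2},\qquad \rho_k=\frac{\mathcal T_j(\zeta(\mu^2))}{\mathcal T_j(\zeta(-k^{-2}))},\qquad Q=\mathcal T_j(\zeta(0))\ge\tfrac12\cot^{2j}\frac{\theta_c}2 .$$

Then $(1-\rho_k)/(1+k^2\mu^2)$ is a polynomial of degree $j-1$ in $\mu^2$. We have $|\zeta(\mu^2)|\le1$ in the cone and $\zeta(-k^{-2})\ge(1+k^{-2})\zeta(0)$. Moreover, $\mathcal T_j(\zeta)/\zeta$ is non-decreasing for $\zeta\ge1$. Hence, in the cone,

$$\frac{|\rho_k|}{1+k^2\mu^2}\le\frac{k^2}{Q\,\mu^2(1+k^2)^2}.\tag{14}$$

Replace each factor $(1+k^2\mu^2)^{-1}$ in $Z$, for $k>0$, by that polynomial. Both components of the result lie in the span of $X$. By (13), (14) and the Cauchy–Schwarz inequality, the square of each component of the remainder is at most

$$\frac{|h|^2}{Q^2\mu^4}\,\langle\varphi,A\varphi\rangle\;\frac8x\sum_{k>0}\frac{k^2}{(1+k^2)^3}.$$

The last factor is bounded independently of $x$:

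$$\frac8x\sum_{k>0}\frac{k^2}{(1+k^2)^3}\le\frac2x\sum_{k>0}\frac1{1+k^2}\le\frac2\pi\int_0^\infty\frac{dk}{1+k^2}=1 .$$

The orthogonal projection leaves a remainder no larger than this one. In the cone $|h|^2\le3/2$ and $b\le\mu$, so

$$0\le W-W_j\le\frac3{Q^2}\int_{\mu_c}^1\frac{d\mu}{\mu^3}\;A\le\eta_jA .$$

The variational principle now gives

$$\varepsilon_j(x)\le\varepsilon(x)\le(1+\eta_j)\,\varepsilon_j(x).\tag{15}$$

It remains to pass from fixed $x$ to fixed $\nu$. Put $x_j=(\nu-\alpha_j)d/v$ and rescale the layer to unit length. The path sum shows that the kernel of $K/x$ decreases strictly with $x$, and so does $(1-\varepsilon(x))/x$. By (15),

$$\frac{1-\varepsilon(x_j)}{x_j}\le\frac v{\nu d}=\frac{1-\varepsilon(x)}x .$$

Thus $x_j\ge x$, that is, $\alpha_j\le\alpha$.

On the unit interval $G_\xi=(1+\mathcal L_x)^{-1}$, where $\mathcal L_x$ has the quadratic form

$$\frac{\mu^2}{x^2}\int_0^1u'^2+\frac\mu x\,\big[\beta_0u(0)^2+\beta_1u(1)^2\big].$$

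Hence $\mathcal L_x\le(x_j/x)^2\mathcal L_{x_j}$. The function $a/(1+a)$ is operator monotone and concave, so the same inequality holds for $1-G_\xi$. It then holds for $1-K=A(0)+\int hh^{\mathsf T}(1-G_\xi)\,d\xi$. Therefore $x^2\varepsilon(x)\le x_j^2\varepsilon(x_j)$, and (15) gives

$$\alpha(\nu-\alpha)^2\le(1+\eta_j)\,\alpha_j(\nu-\alpha_j)^2 .$$

For $\alpha/\nu\le1-\mu_c$, the derivative of $\ln[\alpha(\nu-\alpha)^2]$ with respect to $\ln\alpha$ is $(\nu-3\alpha)/(\nu-\alpha)\ge1/\kappa$. This proves (10). ∎

*Consequences for solid Xe.* For a layer in vacuum, (8) and $T\le1$ give

$$\frac1\alpha\ge\frac{4V}{cS}\,n_g\,n\sqrt{n^2-1}.\tag{16}$$

Table 1 evaluates (6) and (16). Both bounds grow more than fivefold between 7.9 and 8.18 eV. For a millimetre-sized sample they rise well above the 0.1 ns stray-light lifetime of [1]. In such a sample, while absorption is weak, a slow component must appear as the energy rises, even without free-exciton emission. Where absorption makes the yield collapse, (4) forces the resonance lifetime to become short compared with $1/\Gamma_0$.

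Inequality (4) also gives a test for the origin of the signal that needs no high-resolution monochromator. It bounds the material constant $\gamma$, so the ceiling on the lifetime holds in any excitation and detection geometry. The ceiling increases with $Y$, so it remains valid if the measured yield includes other emission. Within the model, a component slower than $1/g_\lambda$ must come from another channel, such as the free-exciton line.

The text of [1] gives neither the sample dimensions nor the absolute yield, and I have not fitted its data. A quantitative test requires both, with the yield measured under diffuse illumination.

| $E$ (eV) | $n$ | $n_g$ | Any disorder, Eq. (6) (ns) | Layer, Eq. (16) (ns) |
|---|---|---|---|---|
| 7.90 | 2.07 | 5.2 | 0.12 | 0.26 |
| 8.00 | 2.12 | 7.2 | 0.18 | 0.38 |
| 8.10 | 2.21 | 11.8 | 0.34 | 0.68 |
| 8.18 | 2.34 | 21.3 | 0.72 | 1.41 |

Table 1: Lower bounds on the lifetime at $\gamma=0$ for $V/S=1$ mm. The parameters $E_T=8.36$ eV, $E_L=8.46$ eV and $n_b^2=3.5$ are illustrative. The times scale in proportion to $V/S$.

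[1] A.N. Ogurtsov, E.V. Savchenko, S. Vielhauer and G. Zimmerer, arXiv:cond-mat/0311313.

[2] T.V. Shubina et al., arXiv:0711.3981; T. Godde et al., arXiv:1007.1675.

[3] E.L. Ivchenko, G.E. Pikus, B.S. Razbirin and A.I. Starukhin, Sov. Phys. JETP 45, 1172 (1977); for the Rayleigh kernel, S. Chandrasekhar, *Radiative Transfer* (1950).

[4] S. Blanco and R. Fournier, Europhys. Lett. 61, 168 (2003); R. Pierrat et al., PNAS 111, 17765 (2014); R. Savo et al., Science 358, 765 (2017).

[5] E. Yablonovitch, J. Opt. Soc. Am. 72, 899 (1982); J.C. Miñano, in *Physical Limitations to Photovoltaic Energy Conversion* (1990); F. Tommasi et al., arXiv:1910.10553; S. Collin and M. Giteau, arXiv:2407.19559.

[6] C.F. Eyring, J. Acoust. Soc. Am. 1, 217 (1930); G. Millington, ibid. 4, 69 (1932); S. Nonnenmacher and E. Schenck, Phys. Rev. E 78, 045202 (2008); R. Ketzmerick et al., arXiv:2203.09752.

[7] R. Elaloufi, R. Carminati and J.-J. Greffet, J. Opt. Soc. Am. A 21, 1430 (2004); L. Pattelli et al., Phys. Rev. A 94, 043846 (2016), arXiv:1509.04030.

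[8] J. Lehner and G.M. Wing, Comm. Pure Appl. Math. 8, 217 (1955); M.M.R. Williams, Eur. Phys. J. B 47, 291 (2005); Th.M. Nieuwenhuizen and J.M. Luck, Phys. Rev. E 48, 569 (1993).

[9] M.-D. Choi, Illinois J. Math. 18, 565 (1974).

[10] A. Weinstein and W. Stenger, *Methods of Intermediate Problems for Eigenvalues* (1972).
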